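\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\prism}{\Delta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{The Nygaard--Hodge comparison via multiplication by $p$ on Witt vectors}
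\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hauck's stacky comparison between the Nygaard and Hodge
filtrations, both rationally for all perfect gauges and integrally in Hodge--Tate
weights at least $-p$. In Drinfeld's coordinates on the Nygaard-filtered
prismatisation of $\Z_p$, the Hodge-filtered de Rham map is a base change of
multiplication by $p$ on the Witt vectors. The theorem follows from this by flat
descent and a count of degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The work of Drinfeld and Bhatt--Lurie, see \cite{Prismatization}, \cite{APC} and
\cite{FGauges}, expresses $p$-adic cohomology theories as the coherent cohomology
of stacks. For a smooth qcqs $p$-adic formal scheme $X$, prismatic cohomology and
its Nygaard filtration are computed by stacks $X^\prism$ and $X^\N$, while de Rham
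cohomology and its Hodge filtration are computed by stacks $X^\dR$ and
$X^{\dR,+}$. The two filtrations are closely related: by
\cite[Prop.\ 5.5.12]{APC}, the comparison map
\begin{equation*}
R\Gamma_\prism(X)/\Fil^i_\N R\Gamma_\prism(X)\rightarrow
R\Gamma_\dR(X)/\Fil^i_\Hod R\Gamma_\dR(X)
\end{equation*}
is a $p$-isogeny for every $i$ and an isomorphism for $i<p$. Hauck observed that
$i=p$ is also allowed and found the following version with coefficients, which is
the main theorem of \cite{Hauck}. The purpose of this paper is to prove it more
simply.

\begin{thm}[Hauck]
\label{thm:main}
The de Rham maps fit into a commutative square
\begin{equation}
\label{eq:stacks}
\begin{tikzcd}
\Z_p^\dR\ar[r]\ar[d, "i_\dR", swap] & \Z_p^{\dR,+}\ar[d, "i_{\dR,+}"] \\
\Z_p^\prism\ar[r, "j_\dR"] & \Z_p^\N\;.
\end{tikzcd}
\end{equation}
For every $E\in\Perf(\Z_p^\N)$, the resulting square
\begin{equation}
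\label{eq:cohomology}
\begin{tikzcd}
R\Gamma(\Z_p^\N, E)\ar[r]\ar[d] & R\Gamma(\Z_p^\prism, j_\dR^*E)\ar[d] \\
R\Gamma(\Z_p^{\dR,+}, i_{\dR,+}^*E)\ar[r] & R\Gamma(\Z_p^\dR, i_\dR^*E)
\end{tikzcd}
\end{equation}
becomes cartesian after inverting $p$. It is cartesian without inverting $p$ if
$E$ has no Hodge--Tate weight smaller than $-p$.
\end{thm}

The only earlier proof we know of is the one in \cite{Hauck}, which first appeared
in \cite{Thesis} and is modelled on the argument of Bhatt--Lurie. It starts from
the isomorphism $(\Z_p^\N)_{t=0}\cong\G_a^\dR/\G_m$ of
\cite[Prop.\ 5.3.7]{FGauges} and uses Cartier duality to describe complexes on this
divisor as graded modules over a Weyl algebra; see \cite{Pham} for a version over
ramified bases. The comparison on the divisor is read off from the eigenvalues of
the Sen operator. It is then transported to $\Z_p^\N$ by means of base change for
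the Rees map and the eventual stabilisation of the Nygaard filtration on the
cohomology of $E$.

We replace these steps by one observation. On a flat cover of $\Z_p^\N$, the square
\eqref{eq:stacks} is a base change of the square
\begin{equation}
\label{eq:model}
\begin{tikzcd}
\G_m\times W\ar[r, hook]\ar[d, "\mathrm{id}\times p", swap]
 & \A^1\times W\ar[d, "\mathrm{id}\times p"] \\
\G_m\times W\ar[r, hook] & \A^1\times W\;,
\end{tikzcd}
\end{equation}
where the coordinate $t$ on $\A^1$ has degree $-1$ and the coordinates on the Witt
scheme $W$ have degrees $p,p^2,\dots$. On functions, the total cofibre of
\eqref{eq:model} is $Q[t^{\pm1}]/Q[t]$, where $Q$ is the cokernel of pullback along
$p:W\rightarrow W$. This module is torsion because $p$ is invertible on $W$ in
characteristic zero, and it lives in degrees at least $p+1$. These two facts give
the rational and the integral part of the theorem, respectively.

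The coordinates we use are due to Drinfeld, see \cite[\S5]{Prismatization}. We
include their derivation, so that apart from the definition of the square
\eqref{eq:stacks}, the only input from the theory is the list of basic facts about
$W$-modules in Lemma \ref{lem:wmodules}. From Bhatt--Lurie and Hauck we retain the
idea of filtering by powers of $t$ and using a lower bound on the weights. Weight
estimates for gauges in a range of length less than $p$ also underlie the work of
Terentiuk--Vologodsky--Xu \cite{TVX} on Fontaine--Laffaille modules. Our
contribution is the deduction of Theorem \ref{thm:main} from the square
\eqref{eq:model}.

\subsection*{Notation and conventions}

Stacks are fpqc stacks on $p$-nilpotent rings, and their fibre products are taken
in this category. Pullbacks, tensor products, quotients and completions of
complexes are derived. The components of a Witt vector $z$ are denoted
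$z_0,z_1,\dots$.

The word \emph{degree} always refers to the grading defined by a $\G_m$-action, and
$K_n$ is the degree $n$ piece of a graded complex $K$. As in \cite{Hauck}, we write
$\A^1_-$ for the affine line with coordinate $t$ in degree $-1$. Over a
nonnegatively graded ring, the tensor product of complexes in degrees $\geq m$ and
$\geq n$ lies in degrees $\geq m+n$, as one sees from a free resolution.

Let $R$ be a graded ring and $J\ni p$ an ideal generated by a finite regular
sequence of elements of degree $0$. We write $\Spf R$ for the formal completion of
$\Spec R$ along $J$ and use the standard identification of $\D(\Spf R/\G_m)$ with
the category of graded $R$-complexes whose graded pieces are $J$-complete. Under
it, $R\Gamma$ is the degree $0$ piece, and pullback is extension of scalars
followed by degreewise completion.

\section{Recollections on the filtered prismatisation}
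\label{sect:recollections}

We recall the objects in Theorem \ref{thm:main}, following
\cite[Ch.\ 5]{FGauges}. Over a $p$-nilpotent ring $S$, there is an exact sequence
of $W$-module schemes
\begin{equation}
\label{eq:fundamental}
0\rightarrow\G_a^\sharp\rightarrow W\xrightarrow{F}F_*W\rightarrow 0\;,
\end{equation}
see \cite[Lem.\ 2.6.1, Rem.\ 2.6.2]{FGauges}. For a section $y$ of $F_*W$, an
expression such as $ay$ will always mean the product in the ring $W$, without
Frobenius twist. An affine $W$-module scheme $M$ is \emph{admissible} if it has a
submodule $M^\sharp$ such that $M^\sharp$ and $M/M^\sharp$ are fpqc-locally
isomorphic to $\G_a^\sharp$ and $F_*W$, respectively.

\begin{lem}
\label{lem:wmodules}
The following hold for $W$-modules over $S$.
\begin{enumerate}[label=(\roman*)]
\item Every map $\G_a^\sharp\rightarrow F_*W$ is zero, and every endomorphism of
$\G_a^\sharp$ is multiplication by $[s]$ for a unique $s\in S$.
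\item Every admissible module is fpqc-locally the pushout of
\eqref{eq:fundamental} along an endomorphism of $\G_a^\sharp$.
\item Every map $F_*W\rightarrow F_*W$ has the form $y\mapsto ay$, and every map
$F_*W\rightarrow W$ has the form $y\mapsto V(ay)$, for a unique $a\in W(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) and (ii), see \cite[Prop.\ 5.2.1, Lem.\ 5.2.8]{FGauges}. By
\eqref{eq:fundamental}, a map out of $F_*W$ is the same as a section of the target
which is killed by $\G_a^\sharp$. Every section of $F_*W$ has this property. Since
$V(a)z=V(aFz)$, part (i) shows that a section $[s]+V(a)$ of $W$ has it if and only
if $s=0$. This proves (iii).
\end{proof}

By (i), the submodule $M^\sharp$ is unique and every map $M\rightarrow W$ sends it
to $\G_a^\sharp$. Call $\xi\in W(S)$ \emph{primitive} if $\xi_0$ is nilpotent and
$\xi_1$ is a unit, i.e.\ if $\xi:W(S)\rightarrow W(S)$ is a Cartier--Witt divisor.

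\begin{defi}
A \emph{filtered Cartier--Witt divisor} on $S$ is a map $d:M\rightarrow W$ from an
admissible module for which $M/M^\sharp\rightarrow F_*W$ is locally multiplication
by a primitive Witt vector. These form the stack $\Z_p^\N$.
\end{defi}

By (i) again, $d:M^\sharp\rightarrow\G_a^\sharp$ has the form
$t^\sharp:\V(L)^\sharp\rightarrow\G_a^\sharp$ for a line bundle $L$ and a map
$t:L\rightarrow S$. This defines the \emph{Rees map}
$\Z_p^\N\rightarrow\A^1_-/\G_m$. The map $j_\dR$ identifies $\Z_p^\prism$ with the
open substack on which $t$ is invertible, see \cite[Constr.\ 5.3.5]{FGauges}. The
\emph{Hodge-filtered de Rham map} is
\begin{equation*}
i_{\dR,+}:\Z_p^{\dR,+}=\A^1_-/\G_m\rightarrow\Z_p^\N\;,\qquad
(L\xrightarrow{t}S)\mapsto
\bigl(\V(L)^\sharp\oplus F_*W\xrightarrow{(t^\sharp,V)}W\bigr)\;.
\end{equation*}
It is a section of the Rees map and therefore restricts to a map $i_\dR$ from
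$\Z_p^\dR=\G_m/\G_m$ to $\Z_p^\prism$. This is the square \eqref{eq:stacks}; in
\eqref{eq:cohomology}, we abbreviate $i_\dR^*j_\dR^*E$ to $i_\dR^*E$.

\begin{defi}
The \emph{Hodge--Tate weights} of $E\in\D(\Z_p^\N)$ are the degrees in which the
graded complex $(i_{\dR,+}^*E)|_{B\G_m}$ is nonzero.
\end{defi}

If $E$ is perfect, then so is this graded complex, and hence there are only
finitely many weights.

\section{The Hodge-filtered de Rham map in coordinates}
\label{sect:coordinates}

In this section, we derive Drinfeld's presentation of $\Z_p^\N$ as a quotient stack
and compute $i_{\dR,+}$ in terms of it.

\subsection{Drinfeld's presentation}

Let $Y$ be the formal scheme
\begin{equation*}
Y\coloneqq\{(t,\zeta,\gamma)\in\A^1\times W\times W:
[t^p]\zeta+p\gamma\text{ is primitive}\}\;.
\end{equation*}
Let $H\coloneqq W\rtimes W^\times$, with product $(a,w)(a',w')=(a+wa',ww')$, and
let $G\coloneqq H\rtimes\G_m$, with
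$\lambda(a,w)\lambda^{-1}=([\lambda^p]a,w)$. The group $G$ acts on $Y$ by
\begin{equation}
\label{eq:action}
(a,w)\cdot(t,\zeta,\gamma)=(t,\;w\zeta+pa,\;w\gamma-[t^p]a)\;,\qquad
\lambda\cdot(t,\zeta,\gamma)=(\lambda^{-1}t,\;[\lambda^p]\zeta,\;\gamma)\;.
\end{equation}

\begin{prop}[Drinfeld]
\label{prop:presentation}
There is an isomorphism $Y/G\cong\Z_p^\N$ which sends $(t,\zeta,\gamma)$ to
\begin{equation}
\label{eq:universal}
M=\{(x,y)\in W\oplus F_*W: Fx=\zeta y\}\;,\qquad d(x,y)=[t]x+V(\gamma y)\;.
\end{equation}
In particular, the Rees map is given by the coordinate $t$.
\end{prop}
\begin{proof}
By a \emph{frame} of a filtered Cartier--Witt divisor $d:M\rightarrow W$, we mean a
pair of maps $x:M\rightarrow W$ and $y:M\rightarrow F_*W$ inducing isomorphisms
$M^\sharp\cong\G_a^\sharp$ and $M/M^\sharp\cong F_*W$, respectively. Frames exist
locally by Lemma \ref{lem:wmodules}(ii): on the pushout of \eqref{eq:fundamental}
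along $[s]$, let $y$ be the projection and let $x$ be the inclusion on
$\G_a^\sharp$ and multiplication by $[s]$ on $W$. By parts (i) and (iii) of the
lemma, frames then form a $G$-torsor under
\begin{equation*}
(a,w)\cdot(x,y)=(x+V(aw^{-1}y),\;w^{-1}y)\;,\qquad
\lambda\cdot(x,y)=([\lambda]x,\;y)\;.
\end{equation*}

Given a frame, there is a unique $t$ with $d=[t]x$ on $M^\sharp$, by (i). Both $Fx$
and $d-[t]x$ factor through $y$, so by (iii) there are unique $\zeta,\gamma$ with
\begin{equation*}
Fx=\zeta y\;,\qquad d=[t]x+V(\gamma y)\;.
\end{equation*}
By the five lemma, $(x,y)$ identifies $(M,d)$ with \eqref{eq:universal}.
Conversely, \eqref{eq:universal} satisfies $Fd=([t^p]\zeta+p\gamma)y$, so it is a
framed filtered Cartier--Witt divisor exactly when $(t,\zeta,\gamma)\in Y$. Thus
$Y$ is the $G$-torsor of frames over $\Z_p^\N$. Substituting a change of frame into
the two equations above yields \eqref{eq:action}.
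\end{proof}

\subsection{The de Rham map as multiplication by \texorpdfstring{$p$}{p}}

Let $Y'\rightarrow Y$ be the base change of $p:W\rightarrow W$ along
$\zeta:Y\rightarrow W$. A point of $Y'$ is thus a point of $Y$ together with a Witt
vector $a$ such that $\zeta=pa$. We let $\lambda\in\G_m$ multiply $a$ by
$[\lambda^p]$.

\begin{prop}
\label{prop:derham}
There is a cartesian square
\begin{equation*}
\begin{tikzcd}
Y'/\G_m\ar[r, "t"]\ar[d] & \A^1_-/\G_m\ar[d, "i_{\dR,+}"] \\
Y/\G_m\ar[r] & \Z_p^\N\;.
\end{tikzcd}
\end{equation*}
\end{prop}
\begin{proof}
By \eqref{eq:universal}, the map $i_{\dR,+}$ is induced by the $\G_m$-equivariant
map $\A^1_-\rightarrow Y$ sending $t$ to $(t,0,1)$. The fibre product is therefore
$(H\times\A^1_-)/\G_m$, and it maps to $Y/\G_m$ by
\begin{equation*}
(a,w,t)\mapsto(a,w)\cdot(t,0,1)=(t,\;pa,\;w-[t^p]a)\;.
\end{equation*}
For an arbitrary Witt vector $w$, the triple on the right lies in $Y$ if and only
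if $pw$ is primitive. As $pw=(0,w_0^p,\dots)$ in characteristic $p$, this happens
if and only if $w\in W^\times$. Hence $H\times\A^1_-\cong Y'$ over $Y$, compatibly
with the $\G_m$-actions.
\end{proof}

Finally, we name the graded coordinate rings. Multiplication by $p$ on $W$
corresponds to the graded map
\begin{equation*}
P\coloneqq\Z_p[\zeta_0,\zeta_1,\dots]\rightarrow
P'\coloneqq\Z_p[a_0,a_1,\dots]\;,\qquad\zeta_i\mapsto(pa)_i\;,
\end{equation*}
where $\deg\zeta_i=\deg a_i=p^{i+1}$. In characteristic $p$, the first two
components of $[t^p]\zeta+p\gamma$ are $t^p\zeta_0$ and
$t^{p^2}\zeta_1+\gamma_0^p$. We thus put
\begin{equation*}
A\coloneqq P[t,\gamma_0,\gamma_1,\dots]
\bigl[(t^{p^2}\zeta_1+\gamma_0^p)^{-1}\bigr]\;,\qquad J\coloneqq(p,t^p\zeta_0)\;,
\end{equation*}
where $\deg t=-1$ and $\deg\gamma_i=0$. Then $A$ is flat over $P[t]$, and we have
$Y=\Spf A$ and $Y'=\Spf(A\otimes_PP')$ for the $J$-adic topologies. The two
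generators of $J$ have degree $0$ and form a regular sequence in $A$, while in
$A\otimes_PP'$ they generate the ideal $(p)$. The coordinate ring
$C\coloneqq\Z_p[a_i,w_i:i\geq0][w_0^{-1}]$ of $H$ is free over $\Z_p$ and
nonnegatively graded, with $\deg w_i=0$.

\section{Proof of the main result}
\label{sect:proof}

We need two estimates on degrees, one for the map $P\rightarrow P'$ and one for the
coefficients.

\begin{lem}
\label{lem:Q}
The map $P\rightarrow P'$ is injective. Its cokernel $Q$ lies in degrees $\geq p$,
and each $Q_n$ is a finite $p$-group.
\end{lem}
\begin{proof}
The graded pieces of $P$ and $P'$ are finite free $\Z_p$-modules. They equal $\Z_p$
in degree $0$ and vanish in all other degrees $<p$. Moreover, the map becomes an
isomorphism after inverting $p$, because $p$ is a unit in $W(\Q_p)$.
\end{proof}

\begin{lem}
\label{lem:weights}
Let $E\in\Perf(\Z_p^\N)$ have Hodge--Tate weights $\geq-r$, and let $K$ be the
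graded $A$-complex corresponding to $E|_{Y/\G_m}$. Then $K/t$ lies in degrees
$\geq-r$.
\end{lem}
\begin{proof}
This is the graded Nakayama lemma. The graded pieces of $K/t$ are $p$-complete, so
it suffices to treat $\overline K\coloneqq K/(p,t)$, which we may assume to be
nonzero. It is a perfect graded complex over the nonnegatively graded ring
\begin{equation*}
R\coloneqq A/(p,t)=\F_p[\zeta_i,\gamma_i:i\geq0][\gamma_0^{-1}]\;,
\end{equation*}
so there is a least $n$ with $\overline K_n\neq0$. Since
$\overline K\otimes_RR_{>0}$ lies in degrees $>n$, we have
$(\overline K\otimes_RR_0)_n=\overline K_n\neq0$. Now $\Spec R_0$ is the locus
$p=t=\zeta=0$ in $Y$, which lifts to $Y'$ by setting $a=0$. By Proposition
\ref{prop:derham}, the graded complex $\overline K\otimes_RR_0$ is therefore a base
change of $(i_{\dR,+}^*E)|_{B\G_m}$. Hence $n$ is a Hodge--Tate weight of $E$, and
so $n\geq-r$.
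\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $r\geq p$ such that $E$ has Hodge--Tate weights $\geq-r$, and let $K$ be as
in Lemma \ref{lem:weights}. Let $T$ be the total fibre of \eqref{eq:cohomology}. We
have to show that $T[\frac1p]=0$, and that $T=0$ if $r=p$.

By Proposition \ref{prop:presentation}, the map $Y/\G_m\rightarrow\Z_p^\N$ is a flat
cover whose \v{C}ech nerve has terms $(H^k\times Y)/\G_m$ for $k\geq0$. Pull back
the square \eqref{eq:stacks} to the $k$-th term, take cohomology with coefficients
in $E$, and let $T^k$ be the total fibre. Flat descent at each of the four corners
gives $T=\Tot T^\bullet$.

By Proposition \ref{prop:derham}, the graded coordinate rings of the $k$-th square
are obtained by tensoring the flat $P[t]$-algebra
$A\otimes_{\Z_p}C^{\otimes k}$ with
\begin{equation*}
\begin{tikzcd}
P[t]\ar[r]\ar[d] & P[t^{\pm1}]\ar[d] \\
P'[t]\ar[r] & P'[t^{\pm1}]\;.
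\end{tikzcd}
\end{equation*}
This last square has total cofibre $Q[t^{\pm1}]/Q[t]$. Putting
$K^k\coloneqq K\otimes_{\Z_p}C^{\otimes k}$, we conclude that $T^k[2]$ is the
$J$-completion of
\begin{equation}
\label{eq:defect}
\Bigl(K^k\otimes_{P[t]}\bigl(Q[t^{\pm1}]/Q[t]\bigr)\Bigr)_0\;.
\end{equation}
Filter $Q[t^{\pm1}]/Q[t]$ by the order of the pole. The successive quotients are
$Qt^{-m}$ for $m\geq1$, where $t$ acts by zero and $t^{-m}$ has degree $m$. Thus
\eqref{eq:defect} has an exhaustive increasing filtration, starting from zero, with
successive quotients
\begin{equation}
\label{eq:pieces}
\bigl((K^k/t)\otimes_PQ\bigr)_{-m}\;,\qquad m\geq1\;.
\end{equation}
By Lemma \ref{lem:weights} and because $C$ is nonnegatively graded, $K^k/t$ lies in
degrees $\geq-r$. By Lemma \ref{lem:Q}, the module $Q$ lies in degrees $\geq p$.
Hence \eqref{eq:pieces} vanishes unless
\begin{equation*}
1\leq m\leq r-p\;.
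\end{equation*}
If $r=p$, there is no such $m$. Then every $T^k$ vanishes and $T=0$, which is the
integral statement.

For general $r$, the complex $(K^k/t)\otimes_PQ_{\geq r}$ lies in degrees $\geq0$,
so we may replace $Q$ in \eqref{eq:pieces} by the finite $p$-group $Q/Q_{\geq r}$.
Each of the finitely many nonzero complexes \eqref{eq:pieces} is therefore killed
by a power of $p$. The same then holds for \eqref{eq:defect} and for its completion
$T^k[2]$.

It remains to pass to the totalisation. The perfect complex $E|_{\Spec A/J}$ has
Tor-amplitude in some interval $[b,b']$, and this persists on all the nilpotent
thickenings $\Spec A/J^n$. So for every $k$, the four complexes defining $T^k$ lie
in $\D^{\geq b}(\Z_p)$, and hence so does $T^k$. Consequently, $H^n(T)$ has a
finite filtration by subquotients of the groups $H^{n-k}(T^k)$ with
$0\leq k\leq n-b$. It is thus killed by a power of $p$, and $T[\frac1p]=0$.
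\end{proof}

\end{document}
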